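\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Tangles}{\mathbf{Tangles}}
\newcommand{\Lagr}{\mathbf{Lagr}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[The Lagrangian representation of tangles]
{The Lagrangian representation of tangles\\ from overpasses and underpasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Cimasoni and Turaev that
oriented tangles define a functor to the category of Lagrangian relations over
$\Z[t,t^{-1}]$. Blanchfield duality is replaced by one observation about curves
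and arcs on a punctured disk or sphere.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof that the Burau representation extends to tangles.
The reduced Burau representation \cite{Bur} is the action of a braid on the first
homology of an infinite cyclic covering of a punctured disk. This homology is a
module over $\Lambda=\Z[t,t^{-1}]$, and the action preserves a skew-hermitian form
\cite{Squ}. After Le Dimet \cite{LeD} had treated string links, Cimasoni and Turaev
\cite{CT} dealt with arbitrary oriented tangles. They relate a homology class at
the bottom of a tangle to a class at the top when the two agree in the covering of
the tangle complement. Their main theorem, Theorem~\ref{thm:main} below, says that
this relation is Lagrangian and is functorial in the tangle.

The proof in \cite{CT} applies the duality theorem of Blanchfield \cite{Bla}
twice: to the punctured surface, to show that the form is non-degenerate, and to
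the tangle exterior, to show that the relation is Lagrangian. A second route is
sketched in \cite[Section~5.3]{CT}. It decomposes the tangle into elementary ones,
calls for a calculation of the form for cups and caps, and still takes
non-degeneracy from Blanchfield's theorem. Later treatments of related functors
follow the first route or use Poincar\'e duality with twisted coefficients
\cite{FMS,Mer}, as does the earlier work \cite{KLW} on string links. See also
\cite{Prz} for a parallel theorem of Dymara, Januszkiewicz and Przytycki on Fox
colorings.

Our proof takes place on a surface. To an arc joining two punctures we attach a
closed cycle, and we observe that a class orthogonal to this cycle can be moved
off the arc (Lemma~\ref{lem:arcs}). Applied to a chain of arcs through all the
punctures, this gives non-degeneracy. Applied to the underpasses and the overpasses
of a diagram of the tangle, it gives the Lagrangian property. No duality theorem
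is invoked, and no basis, matrix or elementary tangle is needed. Closed components
and empty boundaries require no separate treatment.

Several ingredients are borrowed. Playing overpasses against underpasses is the
idea by which Torres and Fox proved the symmetry of the Alexander polynomial
\cite{TF,CF}. Heegaard splittings, which are analogous, serve in \cite{FMS} to
compute a similar functor. Trading an arc for a closed cycle at the cost of factors
$1-t$ is a classical device, familiar in braid theory from \cite{Big}. The linear
algebra is standard (cf.\ \cite[Section~IV.3]{Tur} and \cite[Section~2]{CT}), and
the composition law is a condensed form of the Mayer--Vietoris argument of
\cite{CT,CC}. What we contribute is the derivation of both duality statements from
Lemma~\ref{lem:arcs}.

Section~2 sets up the target category. Section~3 defines the functor and reduces
the theorem to three lemmas, which are proved in Section~4. Section~5, which is not
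needed for the theorem, comments on braids, string links and colored tangles.

\section{Category of Lagrangian relations}

In this section $\Lambda$ may be any integral domain with an involution
$\lambda\mapsto\tilde\lambda$. Its field of fractions is denoted by $Q$.

\subsection{Hermitian modules}

A \emph{Hermitian module} is a finitely generated $\Lambda$-module $H$ with a form
$\omega\colon H\times H\to\Lambda$ which is linear in the first variable,
skew-hermitian ($\omega(y,x)=-\widetilde{\omega(x,y)}$) and non-degenerate
($\omega(x,H)=0$ implies $x=0$). We write $-H$ for $(H,-\omega)$, and use the letter
$\omega$ for all forms. For a submodule $A\subset H$, put
\[
\Ann(A)=\{x\in H\mid \omega(x,A)=0\},\qquad
\overline A=\{x\in H\mid \lambda x\in A\text{ for some }\lambda\neq0\}.
\]
The submodule $A$ is \emph{Lagrangian} if $\overline A=\Ann(A)$. As $\Lambda$ is a
domain, this is equivalent to the two inclusions
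$A\subset\Ann(A)\subset\overline A$. The first of them says that $A$ is
\emph{isotropic}.

\begin{lem}\label{lem:ann}
Every submodule $A$ of a Hermitian module $H$ satisfies $\Ann(\Ann(A))=\overline A$.
\end{lem}

\begin{proof}
Non-degeneracy makes $H$ torsion-free. So $H$ embeds in the finite-dimensional
space $H\otimes Q$, on which $\omega$ is still non-degenerate. Let $L$ be the
$Q$-span of $A$. Clearing denominators shows that $\Ann(A)$ spans $L^\perp$, and
counting dimensions gives $L^{\perp\perp}=L$. Hence
$\Ann(\Ann(A))=H\cap L=\overline A$.
\end{proof}

\subsection{Lagrangian relations}

A \emph{Lagrangian relation} $N\colon H\Rightarrow H'$ is a Lagrangian submodule of
$(-H)\oplus H'$. Its composition with $N'\colon H'\Rightarrow H''$ is
\[
N'N=\{(x,x'')\mid (x,x')\in N\text{ and }(x',x'')\in N'\text{ for some }x'\in H'\}.
\]

\begin{prop}\label{prop:cat}
Hermitian modules and Lagrangian relations form a category $\Lagr_\Lambda$, whose
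identities are the diagonals $\diag_H=\{(x,x)\mid x\in H\}$.
\end{prop}

\begin{proof}
Composition of relations is associative, with the diagonals as units. These are
Lagrangian by non-degeneracy. The submodule $N'N$ is isotropic, since two of its
elements $(x,x'')$, $(y,y'')$ with middle terms $x'$, $y'$ satisfy
$\omega(x,y)=\omega(x',y')=\omega(x'',y'')$.

Let $(x,x'')\in\Ann(N'N)$, and consider
\[
A=(N\oplus N')+(0\oplus\diag_{H'}\oplus\,0)\ \subset\ (-H)\oplus H'\oplus(-H')\oplus H''.
\]
An element of $\Ann(A)$ has the form $(y,y',y',y'')$ with $(y,y')\in\overline N$ and
$(y',y'')\in\overline{N'}$. Then $(y,y'')\in\overline{N'N}$, so this element is
orthogonal to $(x,0,0,x'')$. By Lemma~\ref{lem:ann}, $(x,0,0,x'')\in\overline A$.
That is, $(\lambda x,x',x',\lambda x'')\in N\oplus N'$ for some $\lambda\ne0$ and
$x'\in H'$. Thus $(x,x'')\in\overline{N'N}$.
\end{proof}

\section{The Lagrangian representation}

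From now on $\Lambda=\Z[t,t^{-1}]$, with $\tilde t=t^{-1}$. The definitions are
those of \cite{CT}. We remove points and tangles rather than their tubular
neighborhoods, which affects neither homology nor intersection numbers.

\subsection{The category of oriented tangles}

A \emph{signed set} is a finite subset of the interior of the unit disk $D^2$, with
a sign $\pm1$ at each point. A sequence $\eps=(\eps_1,\dots,\eps_n)$ of signs,
possibly empty, is identified with the signed set $E$ having the sign $\eps_i$ at
the point $((2i-n-1)/n,0)$. A \emph{tangle} from $E$ to $E'$ is a compact oriented
piecewise linear $1$-submanifold $\tau\subset D^2\times[0,1]$ which meets the
boundary of the cylinder exactly in $\partial\tau=E'\times\{1\}-E\times\{0\}$. The
category $\Tangles$ has the sequences $\eps$ as objects. Its morphisms are tangles
up to homeomorphisms of the cylinder fixing its boundary.\footnote{Only the two
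bases are mentioned in \cite{CT}, but the side must be fixed as well. Otherwise the
full twist, whose reduced Burau matrix is $t^nI$, would be a trivial braid.} The
composition $\tau_2\circ\tau_1$ stacks $\tau_2$ on top of $\tau_1$.

\subsection{Objects}

Let $V$ be a signed set and $\ell$ the sum of its signs. Set $P=D^2$ if
$\ell\neq0$, and $P=S^2=\R^2\cup\{\infty\}$ if $\ell=0$, oriented counterclockwise.
For $v\in V$, let $e_v$ be a small circle around $v$, counterclockwise if the sign
of $v$ is $+1$ and clockwise otherwise. The surface $P\setminus V$ has a covering
with group $\langle t\rangle\cong\Z$ in which each $e_v$ has monodromy $t$. (It is
the trivial $\Z$-covering if $V$ is empty.) We fix a point $z\in\partial D^2$ and a
lift of $z$. Coverings and lifts are denoted by hats. Put
\[
H_V=H_1(\widehat{P\setminus V}),\qquad
\omega(x,y)=\sum_{k\in\Z}\langle t^kx,y\rangle\,t^{-k},
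\]
where $\langle\ ,\ \rangle$ is the intersection number. The sum is finite because
cycles are compact. The form $\omega$ is skew-hermitian because
$\langle\ ,\ \rangle$ is skew-symmetric and $t$-invariant. For a closed set $T$ with
$V\subset T\subset P$, we define $H_T$ and its form in the same way, by restricting
the covering to $P\setminus T$.

\begin{lem}\label{lem:nondeg}
For every signed set $V$, the pair $(H_V,\omega)$ is a Hermitian module.
\end{lem}

\subsection{Morphisms}

Let $\tau$ be a tangle from $E$ to $E'$. These sets have the same sum $\ell$, hence
the same surface $P$. Put $X=(P\times[0,1])\setminus\tau$. The total linking number
with $\tau$, which gives each oriented meridian the monodromy $t$, defines a
$\Z$-covering $\widehat X$. (For $P=S^2$ it is defined because $\ell=0$.) A lift of
$\{z\}\times[0,1]$ identifies the parts of $\widehat X$ over the two bases with the
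coverings of Section~3.2. The inclusions induce $i\colon H_E\to H_1(\widehat X)$ and
$i'\colon H_{E'}\to H_1(\widehat X)$. Set
\[
N(\tau)=\{(x,x')\in H_E\oplus H_{E'}\mid i(x)=i'(x')\}.
\]
A homeomorphism of the cylinder fixing the boundary extends by the identity to
$P\times[0,1]$, and has a lift which is the identity over both bases. So $N(\tau)$
depends only on the morphism represented by $\tau$.

\begin{lem}\label{lem:lagr}
For every tangle $\tau$, the submodule $N(\tau)\subset(-H_E)\oplus H_{E'}$ is
Lagrangian.
\end{lem}

\begin{lem}\label{lem:comp}
We have $N(E\times[0,1])=\diag_{H_E}$, and $N(\tau_2\circ\tau_1)=N(\tau_2)N(\tau_1)$
whenever $\tau_2\circ\tau_1$ is defined.
\end{lem}

These three lemmas, proved in Section~4, together amount to the main theorem.

\begin{thm}[Cimasoni--Turaev]\label{thm:main}
The assignments $\F(\eps)=(H_E,\omega)$ and $\F(\tau)=N(\tau)$ define a functor
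$\F\colon\Tangles\to\Lagr_\Lambda$.
\end{thm}

Some accounts, such as \cite{CC}, use $\overline{N(\tau)}$ and the composition
$\overline{N'N}$. That version follows at once, since $N'N$ and
$\overline{N'}\,\overline N$ have the same closure.

\section{Proof of the lemmas}

We use the Mayer--Vietoris sequence of $Y=Y_1\cup Y_2$ in the following form. It
applies when $Y_1$ and $Y_2$ are open, or meet along a bicollared surface.
\begin{quote}
(MV) Classes $y_1\in H_1(\widehat Y_1)$ and $y_2\in H_1(\widehat Y_2)$ have the same
image in $H_1(\widehat Y)$ if and only if they come from a common class in
$H_1(\widehat Y_1\cap\widehat Y_2)$.
\end{quote}

\subsection{Moving cycles off arcs}

Let $V$ be a signed set. By an \emph{arc} we mean a simple polygonal arc $\alpha$ in
the interior of $D^2$ which meets $V$ exactly in its two ends $v,w$. Fix a lift
$\hat\alpha$ of its interior. The translates $t^k\hat\alpha$ are disjoint, properly
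embedded lines in $\widehat{P\setminus V}$. Let $a$ be the part of $\alpha$ running
from $e_v$ to $e_w$. The loop $a\,e_w\,a^{-1}e_v^{-1}$ has trivial monodromy, so it
lifts to a cycle
\[
c_\alpha=\hat a+\hat e_w-t\hat a-\hat e_v,\qquad\text{with }\hat a\subset\hat\alpha.
\]
Its class in $H_V$ does not depend on the size of the circles.

\begin{lem}\label{lem:arcs}
Let $T$ be the union of $V$ and finitely many arcs with disjoint interiors. If
$h\in H_V$ satisfies $\omega(h,c_\alpha)=0$ for each of these arcs $\alpha$, then $h$
lies in the image of $H_T\to H_V$.
\end{lem}

\begin{proof}
Represent $h$ by a union $\gamma$ of closed curves transverse to all the lines
$t^k\hat\alpha$. Shrink the circles $e_v$ until the disks they bound miss the
projection of $\gamma$. Then
\begin{equation}\label{eq:arc}
0=\omega(h,c_\alpha)=(1-t^{-1})\sum_k\langle t^k\gamma,\hat\alpha\rangle\,t^{-k}.
\end{equation}
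Since $\Lambda$ is a domain, $\gamma$ has intersection number zero with every line.
A line which meets $\gamma$ therefore contains two consecutive intersection points
of opposite signs. Cut $\gamma$ at these points and rejoin the ends by two segments
parallel to the line, one on each side. This changes $\gamma$ by the boundary of a
thin rectangle and removes two intersection points. After finitely many steps,
$\gamma$ misses all the lines.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
The module $H_V$ is finitely generated, because $P\setminus V$ is homotopy
equivalent to a finite complex and $\Lambda$ is noetherian. Let $T$ be the simple
path joining the points of $V$ by segments in lexicographic order (with $T=V$ if $V$
has at most one point). If $\ell=0$, then $P\setminus T$ is simply connected. If
$\ell\ne0$, it deformation retracts to $\partial D^2$, which has monodromy
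$t^\ell\neq1$ and so is covered by lines. In both cases $H_T=0$. By
Lemma~\ref{lem:arcs}, a class orthogonal to all of $H_V$ is zero.
\end{proof}

\subsection{Overpasses and underpasses}

We put the tangle $\tau$ in the classical over-and-under position
(cf.\ \cite[Chapter~VI]{CF}). Its endpoints may be moved within the bases, since this
only changes $N(\tau)$ by isometries of $H_E$ and $H_{E'}$. So we may assume that the
projection of $\tau$ to $D^2$ is generic: its only singularities are finitely many
transverse double points, none of them at an endpoint.

Cut each component, away from the crossings, into pieces which are alternately
\emph{overpasses} and \emph{underpasses}. An overpass contains no lower branch of a
crossing, and an underpass contains no upper branch. Inserting short pieces without
crossings, we arrange that each component has pieces of both kinds, that bottom
endpoints lie on overpasses, and that top endpoints lie on underpasses. Let
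$V\subset D^2$ be the set of ends of all the projected pieces, so that
$E\cup E'\subset V$. Put
\[
U=V\cup(\text{projected underpasses}),\qquad O=V\cup(\text{projected overpasses}).
\]
Thus $U$ is a disjoint union of $E$ and arcs, and $O$ is a disjoint union of $E'$ and
arcs. Moving the underpasses to height $\frac13$ and the overpasses to height
$\frac23$ respects every crossing, and isotopes the tangle to
\[
\tau=\bigl(E\times[0,\tfrac13]\bigr)\cup\bigl(U\times\{\tfrac13\}\bigr)\cup
\bigl(V\times[\tfrac13,\tfrac23]\bigr)\cup\bigl(O\times\{\tfrac23\}\bigr)\cup
\bigl(E'\times[\tfrac23,1]\bigr).
\]
Give a point of $V$ the sign $+1$ if $\tau$ runs upward there and $-1$ otherwise. The
two ends of an underpass or an overpass have opposite signs, so the signs of $V$ add
up to $\ell$. The middle level of $X$ is $P\setminus V$, and its inclusion induces
$m\colon H_V\to H_1(\widehat X)$.

The product $(P\setminus U)\times[0,\frac12]$ lies in $X$. Sliding along it shows that
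the covering of $P\setminus U$ is an open subsurface of the coverings of both
$P\setminus E$ and $P\setminus V$. The same applies to $P\setminus O$ in the upper
half. We obtain homomorphisms
\[
H_E\xleftarrow{\ q\ }H_U\xrightarrow{\ s\ }H_V\xleftarrow{\ s'\ }H_O
\xrightarrow{\ q'\ }H_{E'},
\qquad iq=ms,\quad i'q'=ms'.
\]
All four preserve $\omega$, being induced by inclusions of oriented surfaces.

\begin{lem}\label{lem:bridge}
With this notation:
\begin{enumerate}
\item[(a)] $q$ and $q'$ are onto;
\item[(b)] $N(\tau)=\{(qg,q'g')\mid g\in H_U,\ g'\in H_O,\ sg=s'g'\}$;
\item[(c)] $\Ann(\ker m)\subset\im s\cap\im s'$.
\end{enumerate}
\end{lem}

\begin{proof}
The projected underpasses $\alpha$ have disjoint disk neighborhoods $B_\alpha$ in
$P\setminus E$. We argue with these; the overpasses are treated symmetrically.

(a) The covering of $P\setminus E$ is trivial over each $B_\alpha$, so any cycle can
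be pushed out of the interiors of the lifted disks.

(b) Let $Y_1$ consist of the points of $X$ of height $\ne\frac12$ which are joined to
the nearer base by a vertical segment in $X$. Let $Y_2$ consist of the points joined
to the middle level by a vertical segment in $X$. These open sets cover $X$. They
retract vertically to $(P\setminus E)\sqcup(P\setminus E')$ and to $P\setminus V$,
and
\[
Y_1\cap Y_2=\bigl((P\setminus U)\times[0,\tfrac12)\bigr)\sqcup
\bigl((P\setminus O)\times(\tfrac12,1]\bigr).
\]
Apply (MV) to $y_1=(-x,x')$ and $y_2=0$. It says that $i(x)=i'(x')$ if and only if
some $(-g,g')\in H_U\oplus H_O$ satisfies $qg=x$, $q'g'=x'$ and $s'g'-sg=0$.

(c) The ends $v,w$ of an underpass $\alpha$ have opposite signs. So $e_w$ and
$e_v^{-1}$ turn the same way, and the loop $a\,e_w\,a^{-1}e_v^{-1}$ is homotopic in
$P\setminus V$ to the circle $\partial B_\alpha$. At the middle level this circle
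bounds the disk $(\partial B_\alpha\times[0,\frac12])\cup(B_\alpha\times\{0\})$ in
$X$. The disk lifts to $\widehat X$, whence $c_\alpha\in\ker m$. Now
Lemma~\ref{lem:arcs} with $T=U$ gives $\Ann(\ker m)\subset\im s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lagr}]
By (a), every element of $(-H_E)\oplus H_{E'}$ can be written $\xi=(qg,q'g')$. By (b),
the elements of $N(\tau)$ are the pairs $\eta=(qf,q'f')$ with $sf=s'f'$; call this
common value $h$. Since $q,q',s,s'$ preserve the forms,
\begin{equation}\label{eq:key}
\omega(\xi,\eta)=-\omega(g,f)+\omega(g',f')=\omega(s'g'-sg,\,h).
\end{equation}
If $\xi\in N(\tau)$, we can choose $g,g'$ with $s'g'-sg=0$. Hence $N(\tau)$ is
isotropic.

Now let $\xi\in\Ann(N(\tau))$. In \eqref{eq:key}, $h$ can be any element of
$\im s\cap\im s'$. So (c) and Lemmas~\ref{lem:ann} and~\ref{lem:nondeg} give
\[
s'g'-sg\in\Ann(\im s\cap\im s')\subset\Ann(\Ann(\ker m))=\overline{\ker m}.
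\]
Thus, for some $\lambda\neq0$,
\[
0=\lambda\,m(s'g'-sg)=i'(\lambda q'g')-i(\lambda qg).
\]
This says that $\lambda\xi\in N(\tau)$. Therefore
$\Ann(N(\tau))\subset\overline{N(\tau)}$.
\end{proof}

\subsection{Composition}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
For $E\times[0,1]$, the maps $i$ and $i'$ are the same isomorphism. Next, let
$\tau_1$ go from $E$ to $E'$ and $\tau_2$ from $E'$ to $E''$, both vertical near the
bases. The complement $X$ of $\tau_2\circ\tau_1$ is the union of their complements
$X_1$ and $X_2$ along $P\setminus E'$, and $\widehat X$ restricts to their coverings.
A pair $(x,x'')$ lies in $N(\tau_2\circ\tau_1)$ exactly when the images of $x$ in
$H_1(\widehat X_1)$ and of $x''$ in $H_1(\widehat X_2)$ agree in $H_1(\widehat X)$. By
(MV), this happens exactly when both images come from one class $x'\in H_{E'}$, that
is, when $(x,x')\in N(\tau_1)$ and $(x',x'')\in N(\tau_2)$.
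\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples and generalizations}

\subsection{Braids and string links}

We recall from \cite[Section~5]{CT} why $\F$ extends the earlier representations. For
a braid, $X$ is a product, so $i$ and $i'$ are isomorphisms and $N(\tau)$ is the
graph of $(i')^{-1}i$. This map is induced by the homeomorphism of the punctured disk
associated with the braid. When all strands point upward, this is the homological
definition of the reduced Burau representation \cite[Chapter~3]{KT}.

For a string link, every component joins the two bases. By excision, the inclusion of
either base in $X$ is an integral homology equivalence. The relative chain complex of
the coverings of the compact exteriors is thus a finite complex of free
$\Lambda$-modules which becomes acyclic at $t=1$. Setting $t=1$ cannot raise the rank
of a matrix, so the complex is acyclic over $Q$. Hence $i$ and $i'$ are invertible
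over $Q$, and $N(\tau)$ spans the graph of $(i')^{-1}i$. This is the reduced form of
Le Dimet's representation, as described in \cite{KLW}.

\subsection{Colored tangles}

The same proof gives the multivariable functor of \cite[Section~8.2]{CT}. There,
components and punctures carry colors in $\{1,\dots,r\}$, a meridian of color $j$ has
monodromy $t_j$, and $\Lambda=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. The sum $\ell\in\Z^r$
is taken color by color, and $\omega$ is summed over the group $\Z^r$.

Only one point is new: in the proof of Lemma~\ref{lem:nondeg}, the ends $v,w$ of an
arc may have different colors $j,k$. In that case let $c_\alpha$ be the lift of the
commutator of $e_v$ and $a\,e_w\,a^{-1}$. Away from the small circles it equals
$(t_j-1)(1-t_k)\hat a$. The factor $1-t^{-1}$ in \eqref{eq:arc} then becomes
$(t_j^{-1}-1)(1-t_k^{-1})$, which is again non-zero. The two ends of an underpass or
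an overpass have the same color, so the rest of Section~4 is unchanged.

\end{document}
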